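\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rk}{rk}

\newtheorem{Theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}

\title[Finiteness of Attractor Invariants]{Finiteness of Attractor Invariants and Donaldson-Thomas Theory of Non-abelian Orbifolds}
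\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a noncommutative crepant resolution of a Gorenstein threefold singularity has only finitely many attractor-stable modules outside the kernel of the Euler form. In the graded case, it follows that its Donaldson-Thomas wall-crossing structure is generated by finitely many hyperplanes with positive multiplicities. This applies to $[\bC^3/G]$ for every finite $G\subset SL_3(\bC)$. For these orbifolds we show that the multiplicities are $1$ or $2$ and determine them from the McKay quiver. For the non-abelian group of order $21$, the simple modules do not account for all the hyperplanes.
\end{abstract}
\maketitle

\section{Introduction}

The orbifold Gromov-Witten/Donaldson-Thomas correspondence is best understood for Calabi-Yau 3-orbifolds satisfying the hard Lefschetz condition. For transverse $A_n$ singularities, the DT orbifold vertex is computed in \cite{YB,BCY}. Zong \cite{Zo} matched the vertex with one effective leg with a Mari\~no-Vafa formula for Hurwitz-Hodge integrals, and Ross \cite{Ro} completed the toric correspondence. Further hard Lefschetz cases are treated in \cite{BCR,BrMa}. In all of these the Euler form vanishes on zero-dimensional sheaves, so the degree zero DT series is an infinite product.

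For a general finite group $G\subset SL_3(\bC)$ the Euler form is nonzero, and the DT invariants of $[\bC^3/G]$ depend on a stability condition. Wall-crossing \cite{KS1,JS} expresses all of them through the \emph{attractor invariants} $\Omega_*(d)$ \cite{KS2,AP,AB1}. There is one such unknown for each dimension vector $d$. The attractor conjecture predicts that $\Omega_*(d)=0$ unless $d$ is the class of a simple module or lies in the kernel of the Euler form. It was formulated for local del Pezzo surfaces in \cite{BMP} and for toric singularities in \cite{MP,De}, and it was proved for $[\bC^3/\bZ_3]$ in \cite{BDLP}. An analogous statement holds for quivers with a green-to-red sequence and a non-degenerate potential \cite{Mou}.

This paper treats all noncommutative crepant resolutions in dimension three. In this generality the literal conjecture is false. We prove the statement that replaces it: outside the kernel of the Euler form, the attractor invariants are non-negative and only finitely many are nonzero.

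\subsection{Noncommutative crepant resolutions}
Let $(R,\fm)$ be a complete local normal Gorenstein $\bC$-algebra of dimension 3 with residue field $\bC$. Let $\Lambda=\End_R(U)$ be a noncommutative crepant resolution (NCCR) of $R$ \cite{VdB}. Thus $U$ is reflexive, and $\Lambda$ is Cohen-Macaulay over $R$ and of finite global dimension. Up to Morita equivalence, $U=\bigoplus_iU_i$ with the $U_i$ indecomposable and pairwise non-isomorphic. The Grothendieck group of finite length $\Lambda$-modules is then the lattice $N$ of dimension vectors $d=(d_i)$. We write $|d|=\sum d_i$. The Euler form
$$\chi(X,X')=\sum_k(-1)^k\dim\Ext^k_\Lambda(X,X')$$
is skew-symmetric on $N$. We call $d\in N$ \emph{central} if $\chi(-,d)=0$.

Let $\theta$ be a linear function on $N$. A finite length module $M$ is \emph{$\theta$-semistable} if $\theta(M)=0$ and $\theta(M')\leq0$ for all submodules $M'$. It is \emph{$\theta$-stable} if moreover $M\neq0$ and the inequality is strict for $0\neq M'\neq M$. We call $M$ \emph{self-semistable} if it is semistable for $\theta=\chi(-,M)$. A \emph{brick} is a finite length module with $\End(M)=\bC$.

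\begin{Theorem}\label{bricks}
Up to isomorphism, $\Lambda$ has only finitely many self-semistable bricks of non-central class. The noncommutative deformation algebra of each of them is finite dimensional.
\end{Theorem}

No torus action is assumed, and the singularity need not be isolated.

\subsection{Attractor invariants}
Let $Q$ be a quiver whose arrows have positive degrees, and let $W$ be a homogeneous potential whose terms have length at least 3. Assume that the Jacobi algebra $J=J(Q,W)$ is an NCCR of a three-dimensional normal Gorenstein ring. The usual quivers for quotient singularities, toric singularities and del Pezzo cones are of this kind. Let $\Lambda$ be the completion of $J$ at the vertex of the cone.

Let $\cM^\theta_d$ be the moduli space of $\theta$-semistable representations of $Q$ of class $d$. Call a rational $\theta$ with $\theta(d)=0$ \emph{generic for $d$} if the only classes $0\leq e\leq d$ with $\theta(e)=0$ are proportional to $d$. Following \cite{DM}, for such $\theta$ we put
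$$\mathrm{BPS}_\theta(d)=H_c^*\big(\cM^\theta_d,\ \phi_{\Tr W}\mathcal{IC}\big),\qquad
\Omega_\theta(d)=\sum_k(-1)^k\dim \mathrm{BPS}^k_\theta(d).$$
Here $\phi$ is the perverse vanishing cycle functor, and $\mathcal{IC}$ is the intersection complex of $\cM_d^\theta$, taken to be zero if $Q$ has no stable representation of class $d$. The $\Omega_\theta(d)$ are the integral DT invariants of \cite{KS1,JS}.

A generic $\theta$ is an \emph{attractor stability} for $d$ if $\theta(e)>0$ whenever $0\leq e\leq d$ and $\chi(e,d)>0$. Small generic perturbations of $\chi(-,d)$ have this property. For such a perturbation, $\Omega_*(d):=\Omega_\theta(d)$ does not depend on the choice \cite{MP}.

\begin{Theorem}[Finiteness of attractor invariants]\label{finite}
Let $d$ be non-central and let $\theta$ be an attractor stability for $d$. Then $\mathrm{BPS}_\theta(d)$ is concentrated in degree $0$, and it vanishes when $|d|$ exceeds a constant depending only on $J$. Hence $\Omega_*(d)\geq 0$, with equality for all but finitely many non-central $d$.
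\end{Theorem}

\subsection{Finite subgroups of $SL_3(\bC)$}
Let $G\subset SL(V)$ be finite, where $V$ is the space of linear functions on $\bC^3$. The skew group algebra $\mathrm{Sym}(V)\rtimes G$ is an NCCR. It is Morita equivalent to the Jacobi algebra of the McKay quiver with a cubic potential \cite{BSW}. Now $N$ is the representation ring of $G$, with its usual inner product, and
$$\chi(a,b)=\langle a,V\otimes b\rangle-\langle a,V^*\otimes b\rangle .$$
For a representation $d=\sum_\rho d_\rho\,\rho$, define
$$q(d)=3\langle d,d\rangle-\langle V\otimes d,d\rangle,\qquad
T(d)=q(d)+\sum_\rho d_\rho\,|\chi(\rho,d)| .$$
Only finitely many non-central $d$ satisfy $T(d)\leq3$.

\begin{Theorem}[Attractor invariants for $G$]\label{groups}
Let $d$ be non-central and let $\theta$ be an attractor stability for $d$.
\begin{enumerate}
\item There is at most one $\theta$-stable module of class $d$. If there is none, then $\Omega_*(d)=0$.
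\item If there is one, then $T(d)\in\{2,3\}$ and $\Omega_*(d)=4-T(d)$.
\item If $T(d)\leq3$, then $\cM=\cM^\theta_d$ is smooth and
$$\Omega_*(d)=\int_{\cM^{\bC^*}}\frac{e(T^*\cM\otimes\kappa)}{e(N_{\cM^{\bC^*}/\cM})} .$$
Here $\bC^*$ scales all arrows, and $\kappa$ is the character by which it scales $\Tr W$.
\end{enumerate}
In particular, the non-central attractor invariants depend only on the McKay quiver.
\end{Theorem}

In section \ref{ex} we list them for the non-abelian group of order 21. There $\Omega_*(V)=2$ and $\Omega_*(V+V^*)=1$.

\subsection{Wall-crossing and the orbifold vertex}
The invariants $\Omega_\theta(d)$ form the stability scattering diagram of $(Q,W)$, recalled in section \ref{app}.

\begin{Theorem}\label{scat}
Let $d_1,\dots,d_r$ be the non-central classes with $\Omega_*(d_j)\neq0$. With central terms deleted, the stability scattering diagram of $(Q,W)$ is the consistent completion of the finitely many walls
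$$\Big(d_j^\perp,\ \exp\Big(\Omega_*(d_j)\sum_{k\geq1}\frac{z^{kd_j}}{k^2}\Big)\Big),\qquad j=1,\dots,r.$$
These walls determine $\Omega_\theta(d)$ for all non-central $d$ and all generic $\theta$. They also determine the framed DT series of $J$, up to a factor involving only central classes.
\end{Theorem}

For $[\bC^3/G]$, the series framed at the trivial representation is the DT orbifold vertex with empty legs. Diagrams of the above shape are specializations of the cluster scattering diagrams of \cite{GHKK}, which are related to genus zero log GW invariants in \cite{AB2}.

Two questions are left open. We do not compute the invariants of central classes, which do not affect wall-crossing. We also do not compare the vertex with Hurwitz-Hodge integrals.

\section{Moduli spaces of point modules}\label{moduli}

In this section we attach to each non-central class an arc in a crepant resolution of $\Spec R$.

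\subsection{Moduli spaces}
Let $\delta=(\rk U_i)_i\in N$. We use the following results of Van den Bergh \cite[\S6.3, Theorem 6.3.1, Lemma 6.4.1]{VdB}, which extend \cite{BKR}.

First, for $X$ finitely generated and $M$ of finite length,
\begin{equation}\label{serre}
\Ext^k_\Lambda(X,M)\cong\Ext^{3-k}_\Lambda(M,X)^*,
\end{equation}
and likewise for bounded complexes.

Second, $\delta$ is primitive. The hyperplanes $e^\perp$ with $0<e<\delta$ therefore cut $\delta^\perp$ into finitely many chambers. For each chamber there is a projective crepant resolution $\pi:Y\to\Spec R$ carrying a vector bundle $\cV=\bigoplus\cV_i$ with an action of $\Lambda\otimes_R\cO_Y$. Its fibers $B_y$ have dimension vector $\delta$ and are stable for that chamber. The functor
$$\Phi=R\Gamma(Y,\cV\otimes-):D^b(\mathrm{coh}\,Y)\to D^b(\mathrm{mod}\,\Lambda)$$
is an $R$-linear equivalence.

Let $Z=\pi^{-1}(\fm)_{\rm red}$. By $R$-linearity, $\Phi$ identifies $N$ with the Grothendieck group of coherent sheaves supported on $Z$. A point has class $\delta$. Since these sheaves have rank zero, $\delta$ is central.

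\subsection{The divisor of a class}
For a complex $\cE$ supported on $Z$, let $\dv\cE$ be the alternating sum of the 2-cycles of its cohomology sheaves. It is a $\pi$-exceptional divisor which depends only on the class of $\cE$ in $N$. Write $O=\bC[[t]]$.

\begin{lemma}\label{int}
Let $\gamma:C\to Y$ be a morphism. Assume either that $C$ is a smooth projective curve mapping into $Z$, or that $C=\Spec O$ and $\gamma^{-1}(Z)$ is the closed point. Then
$$\chi(\gamma_*\cO_C,\cE)=\deg\gamma^*(\dv\cE).$$
\end{lemma}

\begin{proof}
In the second case $O$ is finite over $R$, so $\gamma_*\cO_C$ is coherent. By (\ref{serre}) and adjunction, the left side equals $-\chi(C,(L\gamma^*\cE)^\vee)$. The complex $L\gamma^*\cE$ has rank zero. Its determinant is $\gamma^*\cO_Y(\dv\cE)$, compatibly with the trivializations away from $Z$ \cite{KnM}. In the first case we conclude by Riemann-Roch. In the second, a torsion complex over $O$ has Euler characteristic equal to the degree of its divisor, and dualizing changes the sign.
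\end{proof}

\subsection{The determinant line bundle}
Let $\theta\in\delta^\perp$ be integral and lie in the closure of the chamber of $Y$. Then $B_y$ is $\theta$-semistable for every closed point $y\in Z$. Put
$$\cL_\theta=\bigotimes_i(\det\cV_i)^{-\theta_i}.$$
By \cite{Ki}, applied to $\Lambda/\fm\Lambda$, there is a morphism $p$ from $Z$ to a projective variety such that $p(y)=p(y')$ exactly when $B_y$ and $B_{y'}$ have the same $\theta$-stable factors with multiplicity. A power of $\cL_\theta|_Z$ is the pullback of an ample bundle under $p$, so $\cL_\theta$ is nef on $Z$. Since $\theta(\delta)=0$, Riemann-Roch gives
\begin{equation}\label{deg}
\deg\gamma^*\cL_\theta=-\theta(\gamma_*\cO_C)
\end{equation}
for every map $\gamma:C\to Z$ from a smooth projective curve. This use of $\cL_\theta$ follows \cite{CI,BM}.

\begin{lemma}\label{nontriv}
If $\cL_\theta$ has degree zero on every curve in $Z$, then $\theta=0$.
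\end{lemma}

\begin{proof}
By (\ref{deg}), $\theta$ vanishes on sheaves of dimension at most one. It remains to show that $\theta(\cO_E)=0$ for each surface $E\subset Z$. Choose a projective resolution $\nu:\tilde E\to E$ and an ample bundle $H$ on $\tilde E$. Then $\theta(R\nu_*H^n)=\theta(\cO_E)$ for all $n\in\bZ$.

For $n\gg0$, the complex $\Phi(R\nu_*H^n)$ is the module $H^0(\tilde E,\nu^*\cV\otimes H^n)$. Evaluation at enough points embeds it in a finite direct sum of fibers $B_y$. Hence $\theta(\cO_E)\leq0$.

For $n\ll0$, the complex is the module $H^2(\tilde E,\nu^*\cV\otimes H^n)$ placed in degree 2. By Serre duality and evaluation, this module is a quotient of a finite direct sum of fibers. Hence $\theta(\cO_E)\geq0$.
\end{proof}

\subsection{Arcs}

\begin{proposition}\label{arc}
There is an integer $c>0$, depending only on $\Lambda$, with the following property. Let $d$ be non-central, let $\theta=\chi(-,d)$, and let $\Sigma$ be a finite set of $\theta$-stable modules. Then there are a finite homomorphism $R\to O$ and a $\Lambda\otimes_RO$-module $L_0$, free of rank $|\delta|$ over $O$, such that
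\begin{enumerate}
\item[(a)] $L_0/tL_0$ is $\theta$-semistable and has a stable factor outside $\Sigma$;
\item[(b)] $\chi(L_0,d)>0$;
\item[(c)] the image of $\Lambda\otimes_RO$ in $\End_O(L_0)$ contains $t^c\End_O(L_0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
On each of the finitely many resolutions $Y$, the map $\Lambda\otimes_R\cO_Y\to\mathcal{E}nd(\cV)$ is an isomorphism at the generic point. Choose $0\neq f\in\fm$ annihilating the cokernels of all these maps. Let $c>0$ bound the order of $f$ along every surface in $Z$, for every $Y$.

Since $\delta$ is central, $\theta\in\delta^\perp$. Take $Y$ whose chamber has $\theta$ in its closure, and let $D=\dv d$. Lemma \ref{int} and (\ref{deg}) give
$$\cL_\theta\cdot C=-D\cdot C$$
for all curves $C\subset Z$. So $-D$ is $\pi$-nef and $D$ is exceptional. By the negativity lemma \cite[Lemma 3.39]{KM}, whose proof is valid over $R$, the divisor $D$ is effective.

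As $\theta\neq0$, Lemma \ref{nontriv} gives an irreducible curve $C\subset Z$ with $D\cdot C<0$. It lies in a prime divisor $E$ having positive coefficient in $D$. The map $p$ does not contract $C$, so it is not constant on $E$. The points $y\in E$ for which all stable factors of $B_y$ belong to $\Sigma$ lie in finitely many fibers of $p$. Choose a smooth point $y$ of $E$ outside these fibers and outside the other components of $\{f=0\}$.

Let $\gamma:\Spec O\to Y$ be an arc through $y$ transverse to $E$, and set
$$L_0=\gamma^*\cV=\Phi(\gamma_*\cO).$$
Then $L_0/tL_0=B_y$, which gives (a). By Lemma \ref{int}, $\chi(L_0,d)$ is the coefficient of $E$ in $D$, which gives (b). Finally $\gamma^*f$ has order at most $c$, which gives (c).
\end{proof}

\section{Finiteness}

\subsection{The main estimate}
A \emph{semibrick} is a finite set of bricks $M_1,\dots,M_r$ with $\Hom(M_i,M_j)=0$ for $i\neq j$. The iterated extensions of the $M_j$ form an exact abelian subcategory $\cW$ of $\mathrm{mod}\,\Lambda$ whose simple objects are the $M_j$ \cite{Ri}. Let $\ell(X)$ be the length of $X$ in $\cW$. Put $K=2c|\delta|$.

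\begin{proposition}\label{key}
Let $d$ be non-central. Let $M_1,\dots,M_r$ be a semibrick of self-semistable modules whose classes are positive rational multiples of $d$. Then there is an object $I\in\cW$ with $\dim_\bC I\leq K$ such that
$$\dim\Hom(X,I)\geq\ell(X)\qquad\text{for all }X\in\cW .$$
\end{proposition}

\begin{proof}
Let $\theta=\chi(-,d)$. The $\theta$-semistable modules form an exact abelian subcategory $\cS$, closed under extensions. Let $\Sigma$ be the set of $\theta$-stable factors of the $M_j$. Let $\cC\subset\cS$ consist of the objects whose stable factors all lie in $\Sigma$. Then $\cC$ is a Serre subcategory of $\cS$ containing $\cW$.

Take $L_0$ from Proposition \ref{arc} and put $F=L_0[t^{-1}]$. All the quotients $t^aL_0/t^bL_0$ lie in $\cS$, and $L_0/tL_0\notin\cC$. By (c), every $\Lambda\otimes_R O$-submodule $L\subset F$ satisfies
\begin{equation}\label{cond}
L\not\subset t^{k+1}L_0\quad\Longrightarrow\quad L\supset t^{k+c}L_0 .
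\end{equation}

\medskip\noindent\emph{Step 1: an upper lattice.}
Let $L_+/L_0$ be the sum of the images of all maps $X\to F/L_0$ with $X\in\cC$. It is $O$-stable, because $O$ acts on $F/L_0$ by $\Lambda$-endomorphisms. Each such map lands in some $t^{-n}L_0/L_0\in\cS$, so every finite sum of images lies in $\cC$. Since $t^{-1}L_0/L_0\notin\cC$, the module $L_+$ does not contain $t^{-1}L_0$. By (\ref{cond}),
$$L_+\subset t^{-c}L_0,\qquad L_+/L_0\in\cC .$$
The image of a map $X\to F/L_+$ with $X\in\cC$ lies in $\cC$, and so does its preimage in $F/L_0$. Therefore
\begin{equation}\label{up}
\Hom(X,F/L_+)=0\qquad\text{for }X\in\cC .
\end{equation}

\medskip\noindent\emph{Step 2: a lower lattice.}
Let $g:L_0\to X$ be a map with $X\in\cC$. It kills some $t^nL_0$, because a power of $\fm$ kills $X$. The submodule $L'=\bigcap_{0\leq j<n}\ker(g\circ t^j)$ is $O$-stable, and $L_0/L'\in\cC$. So $L'\not\subset tL_0$, and (\ref{cond}) shows that $g$ kills $t^cL_0$. Let $L_-$ be the intersection of the kernels of all such $g$. It is a finite intersection, and
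$$L_-\supset t^cL_0,\qquad L_0/L_-\in\cC .$$
A map $L_-\to X$ with $X\in\cC$ factors through some $L_-/t^nL_0\in\cS$. Its kernel $L''$ therefore has $L_0/L''\in\cC$, which forces $L''=L_-$. Thus
\begin{equation}\label{low}
\Hom(L_-,X)=0\qquad\text{for }X\in\cC .
\end{equation}

\medskip\noindent\emph{Step 3: the Euler characteristic.}
Choose a $\Lambda$-submodule $L_-\subset L\subset L_+$, maximal subject to
$$L/L_-\in\cS,\qquad\Hom(L/L_-,M_j)=0\ \text{ for all }j .$$
Put $P=L_+/L$. Then $P\in\cS$ and $\dim P\leq K$.

Let $X\in\cW$. The function $\chi(-,X)$ is a multiple of $\theta$, so it vanishes on $\cS$. Hence $\chi(L,X)=\chi(L_0,X)$. Each $\chi(L_0,M_j)$ is a positive integer by (b), so $\chi(L,X)\geq\ell(X)$. We have $\Hom(L,X)=0$ by (\ref{low}) and the choice of $L$. By (\ref{serre}),
$$\dim\Ext^1(X,L)=\dim\Ext^2(L,X)\geq\chi(L,X)\geq\ell(X).$$
Some element of $\fm$ acts invertibly on $F$, and it acts nilpotently on $X$. So $\Ext^*(X,F)=0$. Together with (\ref{up}), this gives
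$$\Ext^1(X,L)=\Hom(X,F/L)=\Hom(X,P).$$

\medskip\noindent\emph{Step 4: the object $I$.}
We claim that the image $P'$ of any map $X\to P$ with $X\in\cW$ lies in $\cW$. We use induction on $\ell(X)$. The module $P'$ lies in $\cS$. If it is nonzero, the maximality of $L$ gives a nonzero map $P'\to M_j$ for some $j$. The composite $X\to M_j$ is then surjective, with kernel $X'\in\cW$. The kernel of $P'\to M_j$ is the image of $X'$, which lies in $\cW$ by induction. This proves the claim.

Let $I\subset P$ be the sum of all these images. Then $I\in\cW$, and $\Hom(X,I)=\Hom(X,P)$ for all $X\in\cW$. Step 3 gives the required inequality.
\end{proof}

Taking $X=M_j$, we see that every $M_j$ is a composition factor of $I$ in $\cW$. Hence
\begin{equation}\label{bound}
\sum_j\dim M_j\leq K .
\end{equation}

\subsection{Proof of Theorem \ref{bricks}}
By (\ref{bound}), only finitely many non-central classes $d$ contain a self-semistable brick. Fix one of them. Bricks are killed by $\fm$, so the self-semistable bricks form an open subset of the variety of representations of $\Lambda/\fm\Lambda$ of class $d$. Let $\mathcal U$ be an irreducible component of this open set, with its reduced structure. We show that $\mathcal U$ is a single orbit.

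Suppose not. All orbits in $\mathcal U$ have the same dimension, so none is open. Fix $M\in\mathcal U$. If $\Hom(M,M')\neq0$ for all $M'\in\mathcal U$, then by semicontinuity these spaces form a line bundle near $M$. The identity of $M$ would extend to a family of isomorphisms, and the orbit of $M$ would be open. So $\Hom(M,M')=0$ for general $M'\in\mathcal U$, and in the same way $\Hom(M',M)=0$. We can therefore choose arbitrarily large semibricks in $\mathcal U$. This contradicts (\ref{bound}).

Now let $M$ be one of these bricks and let $(A,\mathfrak n)$ be its noncommutative deformation algebra. The category $\cW$ generated by $M$ is equivalent to the category of finite length $A$-modules \cite{Ke,Se}. Apply Proposition \ref{key} to the object $X$ corresponding to the cyclic module $A/\mathfrak n^k$. We get
$$\dim A/\mathfrak n^k=\ell(X)\leq\dim\Hom(X,I)\leq\ell(I)\leq K$$
for all $k$. Since $A$ is complete, it is finite dimensional. \qed

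\subsection{Proof of Theorem \ref{finite}}\label{pf2}
Each vertex simple $S_i$ has a finite projective resolution over $J$. So $\chi(S_i,X)$ depends only on the dimension vector of a finite dimensional $J$-module $X$. It vanishes when $X$ is supported away from the vertex of the cone. Hence every $J$-brick of non-central class is a $\Lambda$-module.

Let $X$ be a $\theta$-semistable $J$-module of class $d$. Its distinct $\theta$-stable factors $M_j$ form a semibrick, and their classes are proportional to $d$. They are self-semistable by the definition of an attractor stability. By Theorem \ref{bricks}, semistable $J$-modules give only finitely many points of $\cM^\theta_d$.

We may assume that $Q$ has a stable representation of class $d$. Fix a vertex $i$ with $d_i>0$. Let $\widehat\cM$ be the moduli space of pairs $(X,v)$, where $X$ is a $\theta$-semistable representation of $Q$ of class $d$, and $v\in X_i$ lies in no proper subrepresentation $X'$ with $\theta(X')=0$. By \cite{ER}, $\widehat\cM$ is smooth and irreducible, and the map $u:\widehat\cM\to\cM^\theta_d$ is projective. It is surjective, because its image contains the stable locus.

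By the decomposition theorem, a shift of $\mathcal{IC}$ is a summand of $Ru_*\bQ$. Vanishing cycles commute with proper pushforward. So the support of $\phi_{\Tr W}\mathcal{IC}$ lies in the image of the critical locus of $\Tr W$ on $\widehat\cM$. This locus consists of the pairs for which $X$ is a $J$-module.

It follows that $\phi_{\Tr W}\mathcal{IC}$ is a perverse sheaf with finite support, so its cohomology lies in degree 0. This is the way positivity is obtained for finite dimensional Jacobi algebras in \cite{Da}.

Suppose that the sheaf is nonzero. Then some pair $(X,v)$ has $X$ a $J$-module. Apply Proposition \ref{key} to the stable factors of $X$. The kernel of a map $g:X\to I$ lies in $\cW$, so $\theta$ vanishes on it. Hence $g(v)=0$ implies $g=0$. This gives $\ell(X)\leq\dim I\leq K$, and (\ref{bound}) yields $|d|\leq K^2$. \qed

\section{Finite subgroups of $SL_3(\bC)$}

In this section modules are $G$-equivariant $\mathrm{Sym}(V)$-modules, and $\delta$ is the regular representation. In terms of characters,
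\begin{equation}\label{char}
q(d)=\frac1{|G|}\sum_{g\in G}|d(g)|^2\big(3-\mathrm{Re}\Tr_V(g)\big).
\end{equation}
So the integral form $q$ is positive definite on $N/\bZ\delta$, and $q(d)\geq1$ for non-central $d$. The inequality $T(d)\leq3$ leaves finitely many classes modulo $\delta$. It also bounds $d_\rho$ for any $\rho$ with $\chi(\rho,d)\neq0$. Hence it has finitely many non-central solutions $d\geq0$, and they are all primitive.

Quadratic inequalities for attractor-stable modules appear in \cite{BMP,BDLP}, where they come from expected dimensions. Ours comes from the weights of the scaling action.

\subsection{The deformation algebra}
Let $M$ be a self-semistable brick of non-central class $d$. The connected group $\bC^*$, acting by scaling $V$, permutes the finitely many such bricks. So it fixes $M$, and $M$ admits a grading $M=\bigoplus_{k\geq0} M_k$ with $V$ in degree 1.

For graded modules $M$ and $M'$, the Koszul complex with terms
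\begin{equation}\label{koszul}
\Hom_G\big(\textstyle\bigwedge^iV\otimes M,\,M'\big),\qquad 0\leq i\leq3,
\end{equation}
computes $\Ext^*(M,M')$. We give $\Hom_G(\bigwedge^iV\otimes M_k,M'_l)$ the weight $w=l-k-i$. The self-duality of the Koszul complex pairs $\Ext^i(M,M)_w$ with $\Ext^{3-i}(M,M)_{-3-w}$.

\begin{lemma}\label{weights}
The space $\Ext^1(M,M)$ has pure weight $-1$ and dimension $n\leq1$. The deformation algebra of $M$ is $A=\bC[x]/(x^{n+1})$.
\end{lemma}

\begin{proof}
We use the presentation of $A$ given by the graded $A_\infty$-structure on $\Ext^*(M,M)$ \cite{Ke,Se}. It has generators $x_1,\dots,x_n$ dual to a homogeneous basis of $\Ext^1$, and $n$ relations dual to a homogeneous basis of $\Ext^2$. The relations have no constant or linear terms, and their quadratic parts are dual to the Yoneda product. If the generators have weights $a_1,\dots,a_n\in\bZ$, the relations have weights $3-a_1,\dots,3-a_n$.

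By Theorem \ref{bricks}, $A$ is finite dimensional. So for each $j$, some relation contains a power $x_j^k$ with $k\geq2$. Thus $ka_j=3-a_i$ for some $i$. Let $a$ and $b$ be the largest and smallest of the $a_j$. If $b\leq0$, then $3-a\leq2b$, so $a\geq3$. This gives $3-b\geq2a\geq6-4b$, which is impossible for $b\leq0$. So $b\geq1$, and then $2a\leq3-b\leq2$. Hence all $a_j$ equal 1 and the relations are quadratic. This argument on weights is modelled on \cite{Sa}.

The proof of Lemma \ref{moment} below uses only this statement on weights, and it gives $n\leq3-T(d)\leq2$. Suppose that $n=2$. The Yoneda product and the trace on $\Ext^3$ define a cyclically invariant trilinear form on $\Ext^1$. In dimension two, such a form is symmetric. So the two relations lie in the three-dimensional space of symmetric tensors in $x_1,x_2$. Choose a nonzero symmetric bilinear form $\beta$ on the span of $x_1,x_2$ which annihilates both. Then $x_j\mapsto x_js$ defines a homomorphism $A\to\mathrm{Cl}(\beta)[[s]]$, where $\mathrm{Cl}(\beta)$ is the Clifford algebra. A vector $x$ with $\beta(x,x)\neq0$ has non-nilpotent image. This contradicts $\dim A<\infty$.

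So $n\leq1$. If $n=1$, the relation is a nonzero multiple of $x^2$.
\end{proof}

\subsection{The first moment}
For graded modules $M$ and $M'$, define
$$m(M,M')=\sum_{i,w}(-1)^i\big(w+\tfrac32\big)\dim\Ext^i(M,M')_w .$$

\begin{lemma}\label{moment}
Let $M$ and $M'$ be graded self-semistable bricks of the same non-central class $d$. Then $m(M,M')\geq T(d)$. Moreover
$$T(d)+\dim\Ext^1(M,M)=3 .$$
\end{lemma}

\begin{proof}
Let $\theta=\chi(-,d)$ and $\mu(M)=\sum_kk\,\theta(M_k)$. We may compute $m$ from the terms of (\ref{koszul}) in place of their cohomology. Write $w+\frac32=l-k+(\frac32-i)$. The three summands contribute $-\mu(M')$, $-\mu(M)$ and
$$\sum_i(-1)^i\big(\tfrac32-i\big)\big\langle\textstyle\bigwedge^iV\otimes d,d\big\rangle=q(d).$$
Therefore
\begin{equation}\label{mom}
m(M,M')=q(d)-\mu(M)-\mu(M').
\end{equation}

Let $M_k^+\subset M_k$ be the sum of the isotypic components on which $\theta$ is positive. Then $M_k^+\oplus M_{>k}$ is a submodule, so $\theta(M_k^+)+\theta(M_{>k})\leq0$. Summing over $k\geq0$ and using $\theta(d)=0$, we obtain
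$$-\mu(M)\geq\sum_{\theta(\rho)>0}d_\rho\,\theta(\rho)=\frac12\sum_\rho d_\rho|\theta(\rho)| .$$
The same holds for $M'$, and the first assertion follows.

Let $n=\dim\Ext^1(M,M)$. The spaces $\Ext^i(M,M)$ have dimensions $1,n,n,1$ and weights $0,-1,-2,-3$. So $m(M,M)=3-n$. Both $m(M,M)$ and $T(d)$ are congruent to $q(d)$ modulo 2, and
$$1\leq T(d)\leq m(M,M)\leq3 .$$
They are therefore equal unless $T(d)=1$. In that case $\theta$ vanishes on all constituents of $d$. Then $\mu(M)=0$, and (\ref{mom}) gives equality again.
\end{proof}

\subsection{Proof of Theorem \ref{groups}}
If there is no $\theta$-semistable module of class $d$, then $\Omega_*(d)=0$ by section \ref{pf2}. Suppose that there is one. Its stable factors are self-semistable bricks with classes proportional to $d$. By Lemma \ref{moment} these classes have $T\leq3$. So they all equal the primitive vector $d_0$ on the ray of $d$.

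Let $M$ and $M'$ be non-isomorphic $\theta$-stable modules of class $d_0$. There are no nonzero maps between them. A non-split extension of one by the other would be a self-semistable brick of class $2d_0$. This is impossible, since $T(2d_0)\geq4$. By (\ref{serre}), $\Ext^*(M,M')=0$. Then $m(M,M')=0$, which contradicts Lemma \ref{moment}. So there is exactly one $\theta$-stable module $M$ of class $d_0$.

Consequently, the $\theta$-semistable modules of class $kd_0\leq d$ correspond to the $k$-dimensional modules over $A=\bC[x]/(x^{n+1})$. Tensoring with the universal deformation of $M$ gives a morphism between the two moduli stacks. A point of either stack over an Artin local $\bC$-algebra is an object of the corresponding category with a flat action of that algebra. The morphism is an equivalence on such points, so it is an isomorphism. It also preserves short exact sequences.

The numerical DT invariants on the ray depend only on these stacks and their exact sequences \cite[\S7]{JS}. They therefore equal those of the one-loop quiver with potential $x^{n+2}$. That quiver has no simple representation of dimension $k>1$, so its invariant vanishes for $k>1$. For $k=1$ it is the Milnor number $n+1=4-T(d_0)$. As $n\leq1$, this proves (1) and (2).

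For (3), the class $d$ is primitive. So every semistable representation is stable and $\cM$ is smooth. Its $\bC^*$-fixed locus is projective. The differential of $\Tr W$ is an invariant section of $T^*\cM\otimes\kappa$. By the above, its zero scheme is empty or $\Spec A$, and has length $\Omega_*(d)$. The class of this scheme is the equivariant Euler class, and the formula follows by localization. \qed

\section{Application to the DT theory of $[\bC^3/G]$}\label{app}

\subsection{Scattering diagrams and proof of Theorem \ref{scat}}
Let $\fg=\prod_{d>0}\bQ\,z^d$, with bracket
$$[z^d,z^e]=(-1)^{\chi(d,e)}\chi(d,e)\,z^{d+e}.$$
The stability scattering diagram attaches to a general point $\theta$ of a rational hyperplane the element
$$\exp\Big(\sum_{\theta(d)=0}\ \sum_{k\geq1}\Omega_\theta(d)\frac{z^{kd}}{k^2}\Big).$$
We use three known facts \cite{KS1,KS2,Br,AB1}.
\begin{enumerate}
\item The diagram is consistent.
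\item A consistent diagram is the consistent completion of its initial data. Here the initial data are the attractor invariants.
\item Adjoin a framing vertex $\infty$, and let $g\in\exp\fg$ be the total wall-crossing element. Up to signs of the variables, the framed series $F$ is given by $\mathrm{Ad}(g)z^\infty=z^\infty F$.
\end{enumerate}

If $d+e$ is central, then $\chi(d,e)=\chi(d,d+e)=0$. So $\fg=\fg_{\rm c}\times\fg_{\rm nc}$ as a Lie algebra, where the factors are supported on central and non-central classes respectively. The projection of the diagram to $\fg_{\rm nc}$ is consistent, and its initial data are the non-central attractor invariants. By Theorem \ref{finite}, these give the finitely many walls in the statement.

Write $g=g_{\rm nc}\,g_{\rm c}$. We have $\mathrm{Ad}(g_{\rm c})z^\infty=z^\infty F_{\rm c}$, where $F_{\rm c}$ involves only central classes. The automorphism $\mathrm{Ad}(g_{\rm nc})$ fixes $F_{\rm c}$. Hence $F=F_{\rm nc}F_{\rm c}$, with $F_{\rm nc}$ determined by $g_{\rm nc}$. \qed

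\subsection{Calculation for the group of order 21}\label{ex}
Let $\zeta=e^{2\pi\sqrt{-1}/7}$. Let $G$ be generated by $\mathrm{diag}(\zeta,\zeta^2,\zeta^4)$ and the cyclic permutation of the coordinates. Its irreducible representations are three characters $\rho_0,\rho_1,\rho_2$, together with $V$ and $V^*$. They satisfy
$$V\otimes\rho_j=V,\qquad V\otimes V=V+2V^*,\qquad V\otimes V^*=\rho_0+\rho_1+\rho_2+V+V^* .$$
Write $d=\sum a_j\rho_j+vV+wV^*$ and $a=a_0+a_1+a_2$. Then
$$\chi(\rho_j,d)=w-v,\qquad\chi(V,d)=a-w,\qquad\chi(V^*,d)=v-a .$$
So $d$ is central exactly when $a=v=w$.

Let $s_1\leq s_2\leq s_3$ be the numbers $a,v,w$ in increasing order. Put $\alpha=\zeta+\zeta^2+\zeta^4$ and $\omega=e^{2\pi\sqrt{-1}/3}$. By (\ref{char}),
$$T(d)=|a+v\alpha+w\bar\alpha|^2+2|a_0+a_1\omega+a_2\omega^2|^2+2s_2(s_3-s_1).$$
Suppose that $d$ is non-central and $T(d)\leq3$. If $s_2=0$, then $d$ is irreducible, because $|\alpha|^2=2$. If $s_2>0$, then $s_2=1$, $s_3-s_1=1$ and $q(d)=1$. The last condition forces $a_0=a_1=a_2$. Since $a\leq2$, we get $a=0$ and $d=V+V^*$.

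Each of these classes contains a stable module. This is clear for the irreducible representations. For $d=V+V^*$, take the graded module with $V^*$ in degree 0 and $V$ in degree 1, defined by the projection $V\otimes V^*\to V$. Its only nonzero proper submodule is $V$, and $\chi(V,d)=-1$. Theorem \ref{groups} now gives all the nonzero non-central attractor invariants:
$$\Omega_*(\rho_0)=\Omega_*(\rho_1)=\Omega_*(\rho_2)=1,\qquad\Omega_*(V)=\Omega_*(V^*)=2,\qquad\Omega_*(V+V^*)=1 .$$
The class $V+V^*$ is neither simple nor central. So the finite set in Theorem \ref{finite} cannot in general be replaced by the set of simple classes.

\end{document}
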